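\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pb}{Problem}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[The versal saddle-node]{The versal form of the analytic saddle-node
by the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S65, 34M35}
\keywords{Saddle-node, normal form, foliation}

\begin{document}

\begin{abstract}
F.~Loray proved that every analytic saddle-node foliation of multiplicity two
in the real or complex plane can be defined by a vector field
$x^2\partial_x+(y+xf(y))\partial_y$, and that this reduction can be made with
parameters. We give a short direct proof. After a rescaling, the conjugacy
equation is solved by the ordinary implicit function theorem in an explicit
Banach algebra of power series. The real case, the complex case and the
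parameters are treated at once, and the proof applies to any multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $\F$ be the foliation defined
by a germ of analytic vector field with an isolated singular point at the
origin of $\K^2$. One says that $\F$ is a \emph{saddle-node} when exactly one
eigenvalue of the linear part vanishes. By a classical result of H.~Dulac
\cite{Du}, $\F$ is then defined in suitable analytic coordinates by
\begin{equation}\label{E:Dulac}
\pm x^{k+1}\partial_x+\bigl(y+\mu x^ky+x^{k+1}R(x,y)\bigr)\partial_y,
\qquad R\in\K\{x,y\}.
\end{equation}
The sign is taken to be $+$, except possibly when $\K=\mathbb R$ and $k$ is
even. The integer $k\ge1$ and the scalar $\mu$ are, by definition, the
\emph{formal invariants} of $\F$. The remainder $R$ can be removed formally but
in general not analytically: J.~Martinet and J.-P.~Ramis \cite{MR} showed that
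the analytic classification involves functional moduli in one variable. This
leads to the following question.

\begin{pb}\rm
Can the function $R$ of two variables be traded, by a convergent change of
coordinates, for a function of one variable?
\end{pb}

For $k=1$, the answer is the main theorem of F.~Loray's paper \cite{Versal}.

\begin{thm}[Loray]\label{T:versal}
A saddle-node foliation at the origin of $\K^2$ with formal invariants $k=1$
and $\mu$ is defined, in suitable analytic coordinates, by
\begin{equation}\label{E:normal}
X_f=x^2\partial_x+\bigl(y+xf(y)\bigr)\partial_y,
\qquad f\in\K\{y\},\quad f'(0)=\mu.
\end{equation}
More precisely, every analytic family of vector fields
\begin{equation}\label{E:family}
X=x^2\partial_x+\bigl(y+xg(x,y,\lambda)\bigr)\partial_y,
\qquad g\in\K\{x,y,\lambda\},\quad \lambda\in(\K^p,0),
\end{equation}
is conjugate, by a change of coordinates analytic in $(x,y,\lambda)$, to a
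family $X_f$ with $f\in\K\{y,\lambda\}$ and
$f_y(0,\lambda)=g_y(0,0,\lambda)$.
\end{thm}

Subscripts $x$ and $y$ denote partial derivatives. The first assertion is the
special case $g=\mu y+xR$ of the second. The second contains the versality
property stated in \cite{Versal} for deformations of the model
$x^2\partial_x+y\partial_y$. As in that paper, the form obtained has
$f(0)\ne0$, even for the model itself, and $f$ is not an invariant of $\F$.

According to \cite{Versal}, such a form was announced by A.~D.~Brjuno and
P.~M.~Elizarov in 1983, and J.~\'Ecalle \cite{Ec} obtained the case $\mu=0$ by
resurgent methods. The general proof in \cite{Prep,Versal} is geometric. The
germ is glued along an annulus to a regular foliation, which produces a family
of rational curves. This family is trivialized by the theorem of Fischer and
Grauert \cite{FG}. A count of tangencies shows that the new foliation is
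rational in $x$, and further normalizations give \eqref{E:normal}. In the real
case, an antiholomorphic involution is carried through the construction. We
know of no other proof for arbitrary $\mu$. The later normal forms of
R.~Sch\"afke and L.~Teyssier \cite{ST}, obtained by iterating a Cauchy--Heine
transform, require a convergent central manifold.

The proof given here works on the original germ. Starting from
\eqref{E:family}, it uses one elementary lemma on monomials and the implicit
function theorem in Banach spaces. It conjugates the vector fields themselves
and leaves the coordinate $x$ unchanged. It is also insensitive to the
exponent in $x^2\partial_x$, and so gives the following statement (a different
form with one functional coefficient, also valid for every $k$, is found in
\cite{Prep}).

\begin{thm}\label{T:anyk}
For every $k\ge1$, the vector field \eqref{E:Dulac} is analytically conjugate
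over $\K$ to
$$\pm x^{k+1}\partial_x+\bigl(y+xf(y)\bigr)\partial_y$$
for some $f\in\K\{y\}$, with the same sign. The conjugacy and $f$ depend
analytically on parameters if $\mu$ and $R$ do.
\end{thm}

Here is the idea. A linear change of coordinates makes the linear part of $X$
equal to $(x+y)\partial_y$. Where $|y|$ is much smaller than $|x|$, the
dominant term of $X$ is then $x\partial_y$. The operator $x\partial_y$ maps
$xy\K\{x,y\}$ bijectively onto $x^2\K\{x,y\}$, so it can remove everything from
$xg$ except a term $xf(y)$. The only obstacle to a perturbation argument is
that $x^2\partial_x$ loses a derivative, and an integration in $y$ does not
make up for this on a bidisc. It does so on the set
\begin{equation}\label{E:domain}
\{\,|y|\le1,\ |x|\le e^{-|y|}\,\},
\end{equation}
and we shall measure each monomial by its maximum there.

The first step, making the $x$-axis transverse to the foliation, is taken from
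Loray. The analytic devices are familiar in other settings. Rescaling so that
the implicit function theorem applies at $\eps=0$ is J.~Robbin's method for
ordinary differential equations \cite{Ro}, which M.~Chaperon \cite{Ch} adapted
to the Cauchy--Kowalevski theorem. Banach algebras in which integration in one
variable compensates differentiation in another were used by C.~Wagschal
\cite{Wa} for the Goursat problem, and our exponential weight is in the spirit
of A.~Bielecki's norm \cite{Bi}. For the related Takens form, convergence was
proved by direct and much longer estimates by E.~Str\'o\.zyna and
H.~\.Zo{\l}\k{a}dek \cite{SZ}.

\section{Proof of Theorem \ref{T:versal}}\label{S:versal}

Let $X$ be as in \eqref{E:family}. We mostly omit $\lambda$ from the notation.

\subsection*{The conjugacy equation}
Substituting $y+sx$ for $y$ preserves the shape of $X$ and replaces $g$ by
$g(x,y+sx)+s(1-x)$. This does not change $g_y(0,0)$. Taking $s=1-g(0,0)$, we
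may assume that $g(0,0)=1$ for all $\lambda$.

We look for a conjugacy $(x,y)\mapsto(x,y+h(x,y))$ with $h\in xy\K\{x,y\}$.
Such a map is tangent to the identity, and it sends $X_f$ to $X$ if and only if
$$x^2h_x+(y+xf)(1+h_y)=y+h+xg(x,y+h),$$
that is,
\begin{equation}\label{E:conj}
f(y)\,(1+h_y)+xh_x+\frac{yh_y-h}{x}=g(x,y+h).
\end{equation}
Since $yh_y-h$ is divisible by $xy^2$, setting $x=0$ in \eqref{E:conj} gives
$f(y)=g(0,y)+O(y^2)$. Hence every solution satisfies $f(0)=1$ and
$f'(0)=g_y(0,0)$, and it only remains to find a convergent one.

For $\eps\ne0$, put
\begin{equation}\label{E:scale}
f(y)=F(y/\eps^2),\qquad h(x,y)=\eps^2H(x/\eps,\,y/\eps^2).
\end{equation}
Evaluated at the point $(\eps x,\eps^2y)$, equation \eqref{E:conj} becomes
\begin{equation}\label{E:eps}
F(y)\,(1+H_y)+\eps^2xH_x+\eps\,\frac{yH_y-H}{x}
-g\bigl(\eps x,\eps^2(y+H)\bigr)=0.
\end{equation}
This equation still makes sense at $\eps=0$, where it reads $F(1+H_y)=1$.

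\subsection*{The space of unknowns}
For integers $m,n\ge0$ and a formal series $u=\sum u_{m,n}x^my^n$ over $\K$,
set
$$w_{m,n}=\max_{0\le t\le1}e^{-mt}t^n,
\qquad \|u\|=\sum_{m,n}|u_{m,n}|\,w_{m,n}.$$
Thus $w_{m,n}$ is the maximum of $|x^my^n|$ on \eqref{E:domain}. Let $\A$ be
the Banach space of series with finite norm. It is the direct sum of two closed
subspaces: $\A_0$, the series in $y$ alone, and $\A_1$, the series vanishing on
$\{x=0\}$. The following lemma is proved in Section \ref{S:lemma}.

\begin{lem}\label{L:algebra}
The space $\A$ is a Banach algebra, and $\sum|u_{m,n}|e^{-m}\le\|u\|$ for all
$u\in\A$. If $v\in\A_1$ and $H=\int_0^yv\,dy$, then
$$\|H\|\le\|v\|,\qquad \|xH_x\|\le\|v\|,\qquad
\Bigl\|\frac{yH_y-H}{x}\Bigr\|\le e\,\|v\|.$$
\end{lem}

In particular, the elements of $\A$ converge on the bidisc $|x|\le1/e$,
$|y|\le1$, and are bounded there by their norm.

\subsection*{Solving the equation}
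We use the analytic implicit function theorem \cite[\S15]{De}: if
$\mathcal E(u,q)$ is an analytic map between Banach spaces over $\K$, defined
near $(u_0,0)$, if $\mathcal E(u_0,0)=0$, and if $\partial_u\mathcal E(u_0,0)$
is an isomorphism, then $\mathcal E(u,q)=0$ has an analytic solution $u(q)$
near $q=0$ with $u(0)=u_0$.

Take as unknown $u=(F,v)\in\A_0\times\A_1$ and as parameter
$q=(\eps,\lambda)$. Let $\mathcal E(u,q)$ be the left-hand side of
\eqref{E:eps} with $H=\int_0^yv\,dy$. By Lemma \ref{L:algebra}, its first three
terms are continuous polynomial maps with values in $\A$. Its last term is the
convergent series $g$ evaluated at $\lambda$ and at the elements $\eps x$ and
$\eps^2(y+H)$ of the Banach algebra $\A$, which have small norm when
$(v,\eps)$ is small. So $\mathcal E$ is an analytic map into $\A$ near
$u_0=(1,0)$, $q=0$. Moreover
$$\mathcal E\bigl((F,v),0\bigr)=F(1+v)-1.$$
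This vanishes at $u_0$, and its differential there is the isomorphism
$$\A_0\times\A_1\longrightarrow\A,\qquad(\dot F,\dot v)\longmapsto\dot F+\dot v.$$
Therefore \eqref{E:eps} has a solution $(F,v)$ depending analytically on
$(\eps,\lambda)$ near $0$.

Fix a small $\eps\ne0$ in $\K$. Then $F$ and $H$ are normally convergent series
in $\lambda$ with coefficients in $\A$. By the first inequality of Lemma
\ref{L:algebra}, they are convergent series in $(x,y,\lambda)$ over $\K$, and
$H$ is divisible by $xy$ by construction. Formulae \eqref{E:scale} now give a
convergent solution $(f,h)$ of \eqref{E:conj}. \qed

\section{Proof of Lemma \ref{L:algebra}}\label{S:lemma}

Taking $t=1$ in the definition gives $w_{m,n}\ge e^{-m}$. The maximum of a
product is at most the product of the maxima, so
$w_{m+m',n+n'}\le w_{m,n}w_{m',n'}$. These two facts prove the first sentence
of the lemma.

By the definition of the norm, it suffices to check the three remaining
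inequalities for a monomial $v=x^my^n$ with $m\ge1$. In that case
$$H=\frac{x^my^{n+1}}{n+1},\qquad
xH_x=\frac{m}{n+1}\,x^my^{n+1},\qquad
\frac{yH_y-H}{x}=\frac{n}{n+1}\,x^{m-1}y^{n+1}.$$
So it is enough to show that
$$w_{m,n+1}\le w_{m,n},\qquad
m\,w_{m,n+1}\le(n+1)\,w_{m,n},\qquad
w_{m-1,n+1}\le e\,w_{m,n}.$$
The first and third hold because $t\le1$ and $te^t\le e$ on $[0,1]$. For the
second, note that $e^{-mt}t^{n+1}$ is decreasing where $mt>n+1$. Its maximum on
$[0,1]$ is therefore attained at a point $t$ with $mt\le n+1$, and at that
point
$$m\,w_{m,n+1}=mt\cdot e^{-mt}t^n\le(n+1)\,w_{m,n}.\qed$$

\section{Proof of Theorem \ref{T:anyk}}

The field \eqref{E:Dulac} has the shape $x^2b(x)\partial_x+(y+xg)\partial_y$
with $b=\pm x^{k-1}$. We repeat Section \ref{S:versal} with $x^2b(x)\partial_x$
in place of $x^2\partial_x$. The linear substitution now replaces $g$ by
$g(x,y+sx)+s(1-xb(x))$, so we may again assume that $g(0,0)=1$. The only change
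in \eqref{E:eps} is that the term $\eps^2xH_x$ is multiplied by the polynomial
$b(\eps x)$. The map $\mathcal E$ remains analytic and is unchanged at
$\eps=0$, so the implicit function theorem applies as before. \qed

\section{Complements}

The solution found in Section \ref{S:versal} can be computed term by term.
Assume $g(0,0)=1$, so that $f(0)=1$, and fix $d\ge1$. Let $f_d$ be the
coefficient of $y^d$ in $f$, and let $c_n$ be that of $x^{d+1-n}y^n$ in $h$.
The homogeneous part of degree $d$ of \eqref{E:conj} expresses
$$f_d\,y^d+\sum_{n=1}^{d}c_n\bigl(n\,x^{d+1-n}y^{n-1}+(n-1)\,x^{d-n}y^n\bigr)$$
in terms of $g$ and of the coefficients found in lower degrees. The
coefficients of $x^d,x^{d-1}y,\dots,y^d$ then determine $c_1,\dots,c_d,f_d$ in
turn. Thus \eqref{E:conj} has exactly one formal solution with
$h\in xy\K[[x,y]]$, and we have proved that it converges. For example, the
model $x^2\partial_x+y\partial_y$ leads to $g=1-x$, and one finds
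$$h=-xy+\tfrac12xy^2+\cdots,\qquad f=1-\tfrac12y^2+\cdots.$$

The paper \cite{Versal} also contains separate theorems giving forms with
$f(0)=0$ for saddle-nodes that have a central manifold. Our argument needs
$f(0)\ne0$ and does not address those results.

\end{document}
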